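\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notations}
\numberwithin{equation}{section}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Br}{\operatorname{Bar}}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathsf E}
\newcommand{\Z}{\mathbb Z}
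\newcommand{\Lt}{\otimes^{\mathbf L}}

\begin{document}
\title[Symmetric Powers]{Hochschild Cohomology of the Symmetric Powers of a Surface with Stops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hochschild cohomology of the strands dg algebras that model partially wrapped Fukaya categories of symmetric products. The result holds for every symmetric power, every commutative coefficient ring and every surface with at least one stop; boundary components without stops are allowed. The cohomology is free, and we give its graded rank in closed form. When all boundary components carry stops, we also determine the cup product and, apart from one pairing, the Gerstenhaber bracket, and we show that in genus zero the deformations are unobstructed. For the symmetric square of an annulus we recover a theorem of Lu and Wang.
\end{abstract}
\maketitle

\section{Introduction}

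Let $\Sigma$ be a compact connected oriented surface with a finite set of stops $\Lambda\subset\partial\Sigma$. Auroux \cite{Au1,Au2} described the partially wrapped Fukaya category $\mathcal W(\Sym^k(\Sigma),\Lambda^{(k)})$ by the strands algebras of bordered Floer theory \cite{LOT1,Za}. For $k=1$ these are gentle algebras. For a disk they are derived equivalent to higher Auslander algebras of type $\mathbb A$ \cite{DJL}.

Their Hochschild cohomology is well understood for $k=1$ \cite{CSSS,BSSWW,Op}, and so are the resulting deformations \cite{BSW}. Schroll, Solotar and Wen \cite{SSW} proved that it is one-dimensional for all symmetric powers of a disk. Lu and Wang \cite{LW} found its dimensions for $k=2$ when $\Sigma$ is an annulus with stops on both boundary components, in characteristic zero, and raised the problem of general surfaces. Over $\mathbb F_2$, for one boundary component with one stop, Lipshitz, Ozsv\'ath and Thurston \cite{LOT3} identified it with a knot Floer homology group.

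In this paper we treat all $k$, all $\Sigma$ and all $\Lambda\neq\emptyset$, over any commutative ring $R$. Let $\Sigma$ have genus $g$, and let the boundary component $\partial_i$ carry $n_i\geq0$ stops. Put
\[
N=\sum_i n_i\geq1,\qquad n=N-\chi(\Sigma),\qquad 0\leq k\leq n .
\]
Choose $n$ disjoint arcs cutting $\Sigma$ into disks with one stop each, with exactly one endpoint on each unstopped boundary component. Let $\A_k$ be the associated strands dg algebra, with any of the sign conventions and twistings of Subsection~\ref{ss:strands}.

The Hochschild cohomology of $\A_k$ is graded by \emph{weights} in $H_1(\Sigma;\Z)$. Let $\mathcal L$ be the set of integer vectors $\lambda=(\lambda_i)$ with $\min_i\lambda_i=0$ and with $\lambda_i\leq1$ whenever $n_i>0$. Put $\alpha_\lambda=\sum\lambda_i[\partial_i]$ and $n_\lambda=\sum\lambda_in_i$. In general $\A_k$ is only $\Z/2$-graded, but the part of weight $\alpha_\lambda$ has a natural $\Z$-grading, the \emph{$\lambda$-degree} (Subsection~\ref{ss:grading}). For $k,h\geq0$ define
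\[
W_b(k,h)=\sum_{i\leq\min(k,h)}\binom bi q^i+\sum_{i>\max(k,h)}\binom bi q^{i-1},
\]
and put $W_b(k,h)=0$ for $k<0$.

\begin{theorem}[see Subsection~\ref{ss:additive}]\label{thm:A}
We have $\HH^*(\A_k)=\bigoplus_{\lambda\in\mathcal L}\HH^*_{\alpha_\lambda}(\A_k)$, and each summand is a free $R$-module of finite rank. Among the unstopped components, let $u$ have $\lambda_i>0$, let $u_0$ have $\lambda_i=0$, and let $|\lambda|$ be the sum of their $\lambda_i$. The Poincar\'e polynomial of the summand indexed by $\lambda$ is
\begin{align*}
&\binom{-\chi(\Sigma)-u}{k-n_\lambda-u}\,q^{k+|\lambda|-u}(1+q)^u&&\text{if }n_\lambda>0,\\
&q^{|\lambda|}(1+q)^u\sum_{j}\binom{u_0}{j}q^j\,W_b(k-u-j,\,n-k)&&\text{if }n_\lambda=0,
\end{align*}
where $b=2g-1+\#\{i:n_i>0\}$.
\end{theorem}

If every boundary component has a stop, as assumed in \cite{LW}, then $\mathcal L$ consists of the indicator vectors $1_S$ of the proper subsets $S\subset\pi_0(\partial\Sigma)$. In this case we also obtain the multiplicative structure. Write $\E=\bigwedge^*H^1(\Sigma;R)$ and $\E_j=\E/\E^{>j}$.

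\begin{theorem}[see Subsection~\ref{ss:products}]\label{thm:B}
Suppose that all $n_i\geq1$ and $0<k<n$. Put $\kappa=\min(k,n-k)$. Then $\HH^*(\A_k)$ is the direct sum of the following modules.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|ccc}
\hline
summand&$\lambda$&$\lambda$-degree&rank\\
\hline
$\E^i$, $\ i\leq\kappa$&$0$&$i$&$\binom bi$\\
$\E^i[1]$, $\ i>n-\kappa$&$0$&$i-1$&$\binom bi$\\
$V_S$, $\ \emptyset\neq S\subsetneq\pi_0(\partial\Sigma)$&$1_S$&$k$&$\binom{b-1}{k-n_\lambda}$\\
\hline
\end{tabular}
\end{center}
\begin{enumerate}
\item As an algebra, it is the trivial square-zero extension of $\E_\kappa$ by $\E^{>n-\kappa}[1]\oplus\bigoplus_SV_S$. Here $\E^1$ acts by exterior multiplication on the first summand and by zero on each $V_S$.
\item For $\theta\in\E^1$ and $y\in V_S$ we have $[\theta,y]=\theta(\alpha_{1_S})y$. If $\A_k$ is not the Kronecker algebra, all other brackets between the summands in the table vanish, except possibly the pairing $\E^{g+1}[1]\otimes\E^{g+1}[1]\to\E^{2g}[1]$ when $N=1$ and $k=g$.
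\end{enumerate}
\end{theorem}

For the annulus, the grading of \cite{LW} with parameter $m$ extends to all $k$ (Example~\ref{ex:annulus}). The case $k=2$ of the next statement is \cite[Theorem~1.3]{LW}.

\begin{corollary}\label{cor:annulus}
For an annulus with $n_1,n_2\geq1$ stops and $0<k<n_1+n_2$, the Poincar\'e polynomial of $\HH^*(\A_k)$ in this grading is
$1+q+\delta_{k,n_1}q^{m+2k-1}+\delta_{k,n_2}q^{1-m}$.
\end{corollary}

\begin{theorem}[see Subsection~\ref{ss:def}]\label{thm:C}
Suppose that all $n_i\geq1$ and $2\leq k\leq n-2$. The classes in $\E^2$ and the even classes in the $V_S$ are simultaneously unobstructed. In particular, if $g=0$ and $\A_k$ has a $\Z$-grading in which strand diagrams are homogeneous, then the universal first-order deformation extends to a formal (possibly curved) $A_\infty$-deformation over $R[[\HH^2(\A_k)^*]]$.
\end{theorem}

The proofs do not use a presentation of $\A_k$. We cut a boundary segment between two arc endpoints, and show that $\A_k$ is a derived tensor algebra over the algebra of the cut diagram. This gives long exact sequences of the type introduced by Happel \cite{Ha}, which reduce the problem to a calculation at a single arc. Slicing strands algebras goes back to Douglas and Manolescu \cite{DM} and was developed by Manion and Rouquier \cite{MR}. The shape of the table above was suggested by the link Floer homology of cables \cite{GH}.

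All statements concern the dg algebra $\A_k$. Auroux's comparison with Floer theory is proved modulo $2$. As in \cite{LW}, we take a signed strands algebra as the model for the Fukaya category, and we do not prove a comparison over $R$. For unstopped components the model is that of \cite{MR}; see also \cite{SZ}. The case $\Lambda=\emptyset$ and the pairing excluded in Theorem~\ref{thm:B}(2) are not settled here.

\begin{notation}
Morphisms and permutations are composed from left to right. Signs follow the Koszul rule for the $\Z/2$-grading, called parity. Isomorphisms of modules and bimodules may be even or odd. Tensor products of bimodules are taken over the algebra acting in the middle.
\end{notation}

\section{Preliminaries}

\subsection{Strands algebras of surfaces with stops}\label{ss:strands}

\begin{definition}
An \emph{arc diagram} $Z$ consists of finitely many oriented intervals and circles, finitely many interior points (at least one on each interval and exactly one on each circle), and a partition of the points into pairs. The pairs are the vertices of a quiver $Q$, whose edges are the segments between consecutive points. A path in $Q$ is \emph{turning} if, whenever it enters a vertex at one point, it leaves at the other. We require that there be no closed turning path.
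\end{definition}

In particular, the loops of $Q$ are exactly the circles of $Z$. An arc system on $(\Sigma,\Lambda)$ gives an arc diagram on $\partial\Sigma\setminus\Lambda$. A turning path follows the boundary of a complementary disk, so it ends at a stop.

Each point $p$ has an incoming \emph{leg} $p^-$ and an outgoing leg $p^+$. A leg either belongs to an edge or is \emph{free}. Functions on edges are extended by zero to free legs. At a vertex $\{p,p'\}$ we number the legs $p^-,p^+,p'^-,p'^+$ by $0,1,2,3\in\Z/4$. This makes $Q$ a ribbon graph whose thickening is $\Sigma$. The stops correspond to the free incoming legs. In this way every connected arc diagram comes from a surface.

Call the corners $01$ and $23$ of a vertex \emph{outer}, and the corners $12$ and $30$ \emph{inner}. An integer function $\lambda$ on the boundary components is the same as a \emph{labelling} of the corners such that the two ends of an edge have the same outer label and the same inner label, and the two labels at a free leg agree. The cycle $\alpha_\lambda$ takes on an edge the value ``outer label minus inner label''. At a vertex this reads
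\begin{equation}\label{eq:alpha}
\alpha_0=\lambda_{01}-\lambda_{30},\quad \alpha_1=\lambda_{01}-\lambda_{12},\quad
\alpha_2=\lambda_{23}-\lambda_{12},\quad \alpha_3=\lambda_{23}-\lambda_{30}.
\end{equation}
A leg on which $\alpha_\lambda$ vanishes has a single label, and $n_\lambda$ is the sum of the labels of the free incoming legs.

We introduce signs through the spin extension, as Gallais \cite{Ga} did for grid homology. In the real Clifford algebra on anticommuting generators $\gamma_1,\dots,\gamma_k$ of square $1$, put $[i,j]=(\gamma_i-\gamma_j)/\sqrt2$. These elements and $-1$ generate a double cover of $\mathfrak S_k$. A lift $\tilde\sigma$ of $\sigma$ satisfies
\begin{equation}\label{eq:spin}
[i,j]\,\tilde\sigma=\operatorname{sgn}(\sigma)\,\tilde\sigma\,[\sigma(i),\sigma(j)].
\end{equation}

First ignore the pairing. A \emph{strand diagram} $a$ between ordered $k$-tuples of distinct points is a permutation $\sigma$ together with positively oriented, possibly constant, paths in $Z$ from the $i$-th source to the $\sigma(i)$-th target. Two strands on an interval cross if their order is reversed. Morphisms are spanned by pairs $(a,\tilde\sigma)=-(a,-\tilde\sigma)$, which have the parity of $\sigma$. The product concatenates diagrams and multiplies lifts, and is zero if two strands cross twice. The differential is
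\[
d(a,\tilde\sigma)=\sum(a_{ij},[i,j]\tilde\sigma).
\]
Here strand $i$ starts below and ends above strand $j$, the diagram $a_{ij}$ resolves this crossing, and we keep the terms with exactly one crossing fewer than $a$.

This is a dg category. For tuples listed in increasing order, the formulas are those of Khovanov's dg nilCoxeter algebra \cite{Kh}. It has odd generators $\tau_i$, lifted to $[i,i+1]$, with $\tau_i^2=0$, the braid relations, anticommuting distant generators, and $d\tau_i=1$. Applying the Leibniz rule and \eqref{eq:spin} to a reduced word gives the displayed differential. By \eqref{eq:spin}, the formulas are compatible with reordering tuples.

Now let the objects be ordered $k$-tuples $I$ of distinct vertices, each regarded as the direct sum of its $2^k$ lifts to points. Replace each constant strand by the sum of its two placements at the given vertex, keeping $\tilde\sigma$ fixed. As in \cite{LOT1,Za}, these sums span a dg subcategory; the signs play no role here, since they do not depend on the placements. Choosing one ordering of each subset gives a dg algebra.

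Let $m(a)\in\Z^{Q_1}$ count how often the strands of $a$ cover each edge. We allow a \emph{twisting} by a $\Z^{Q_1}$-graded superalgebra whose component of degree $m$ is freely spanned by a homogeneous unit $\xi^m$. The units attached to loops must be even and central. We let $\A_k(Z)$ be the span of the elements $(a,\tilde\sigma)\otimes\xi^{m(a)}$ in the super tensor product. This includes arbitrary parities of the other edges, and twists of the product by bicharacters.

\begin{example}\label{ex:annulus}
The arc system of \cite{LW} has a main interval through the vertices $1,\dots,n$, where $n=n_1+n_2$, with edges $e_i\colon i\to i+1$. A second interval has one edge $\beta\colon1\to n_1+1$, and all other intervals have one point. Let $\crs(a)$ count crossings, with constant strands placed on the main interval. For $a\colon I\to J$ put $|a|=-\crs(a)$ if $\beta$ is not used, and $|a|=m+\#(J\cap[1,n_1])-\crs(a)$ otherwise. This is additive: if $a$ uses $\beta$ and $aa'\neq0$, each strand of $a'$ leaving $[1,n_1]$ crosses the constant strand of $a'$ at $n_1+1$. It lifts the parity if $\xi^\beta$ has the parity of $m$. For $k=2$ we obtain the dg algebra $\widetilde\A_{n_1,n_2}$ of \cite{LW}, up to signs of the arrows.
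\end{example}

A vertex has \emph{state} $1$ in $I$ if it belongs to $I$, and state $0$ otherwise. A \emph{leaf} is a vertex of valence one, and its edge is a \emph{leaf edge}. The tuples in which a leaf $v$ has state $\varepsilon$ form the full subcategory $\A_{k-\varepsilon}(Z\setminus v)$. To \emph{attach a leaf} at a free leg, we add a point at that end of the interval and pair it with a point on a new interval.

We shall use the following observation repeatedly.
\begin{enumerate}
\item[$(*)$] Consider the complex of diagrams in which two given strands start at consecutive positions and both reach the higher of these positions. Inserting a crossing at the start of the two strands gives an action of $R[\tau]/(\tau^2)$ with $d\tau=1$. Hence the complex is contractible.
\end{enumerate}

\subsection{Hochschild cochains}

Let $A=\A_k(Z)$. We use normalized bar and Hochschild complexes relative to the span $\mathbb I$ of the idempotents. A cochain $\varphi$ has \emph{weight} $\alpha$ if $\varphi(a_1,\dots,a_r)$ has multiplicity $\alpha+\sum m(a_i)$. Then $\alpha$ is a cycle of $Q$. Write $C_\alpha(Z,k)$ for these cochains and $\HH_\alpha(Z,k)$ for their cohomology.

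Let $A(I,m)$ and $\Br(I,m)$ be the parts of $A$ and of its bar complex $\mathbb I\Lt_A\mathbb I$ with source $I$ and multiplicity $m$. Filtering by the multiplicity of the input gives a complete filtration of $C_\alpha$, with graded pieces
\begin{equation}\label{eq:filtration}
\Hom_R\bigl(\Br(I,m),A(I,m+\alpha)\bigr).
\end{equation}

If $Q$ is connected, a spanning tree projects $m(a)$ to a class $[a]\in H_1(Q)$. A normalized group cochain $f$ on $H_1(Q)$ gives the Hochschild cochain $\pm f([a_1],\dots,[a_r])\,a_1\cdots a_r$. This is a map of dg algebras $C^*(H_1(Q);R)\to C_0(Z,k)$. Its source is the cochain algebra of a torus, which is quasi-isomorphic to $\E$. So we may regard $C_0(Z,k)$ as an object of the derived category $D(\E)$. A class $\theta\in\E^1$ is represented by the derivation $a\mapsto\theta([a])a$. Therefore
\begin{equation}\label{eq:euler}
[\theta,\varphi]=\theta(\alpha)\varphi\qquad\text{for }\varphi\in C_\alpha(Z,k).
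\end{equation}

\section{Symmetric power dg algebras of surfaces}

\subsection{Grading on the dg algebra $\A_k$}\label{ss:grading}

We use a version of the noncommutative grading of \cite{LOT1}. Put
\[
\deg a=\sum_{p\text{ a starting point}}m(a)(p^-)-\crs(a),\qquad
c(m,m')=\sum_p\bigl(m(p^+)-m(p^-)\bigr)m'(p^-).
\]
A constant strand contributes equally to both terms of $\deg a$, so its placement does not matter. The differential raises $\deg$ by one, and $\deg(aa')=\deg a+\deg a'+c(m(a),m(a'))$. Thus $\gr a=(\deg a,m(a))$ is a grading by the central extension of $\Z^{Q_1}$ with cocycle $c$ and central generator $\zeta=(1,0)$. In particular, $A(I,m)$ and $\Br(I,m)$ are bounded complexes of finite free modules.

Let $\lambda$ be a labelling and $\alpha=\alpha_\lambda$. At each vertex put $\Pi_v=\lambda_{12}+\lambda_{30}$ and $\Delta_v=\lambda_{12}-\lambda_{30}$. Define
\[
g_\lambda(I)=\Bigl(\tfrac12\sum_v(\Pi_v-\Delta_v^2)-\sum_{v\in I}\Pi_v,\ \alpha\Bigr).
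\]
Substituting \eqref{eq:alpha} gives
\[
c(m,\alpha)-c(\alpha,m)=\sum_v\Pi_v\,(m_0+m_2-m_1-m_3),\qquad c(\alpha,\alpha)=-\sum_v\Delta_v^2 .
\]
In the first formula, the remaining terms are $\pm m(e)$ times the sum of the two labels of $e$, and they cancel between the ends of $e$. It follows that $g_\lambda(I)\gr a=\gr a\;g_\lambda(J)$ for $a\colon I\to J$, and that $g_{\lambda+\mu}(I)=g_\lambda(I)g_\mu(I)$.

A cochain of weight $\alpha_\lambda$ has \emph{$\lambda$-degree} $d$ if
\[
\gr\varphi(a_1,\dots,a_r)=\zeta^{d-r}g_\lambda(I)\gr a_1\cdots\gr a_r
\]
for all words starting at $I$. The same definition applies to endomorphisms of graded bimodules. The Hochschild differential has degree $1$. The cup product adds labellings and degrees. The circle product adds labellings and has degree $-1$. Two rules follow from the definition of $g_\lambda$.
\begin{enumerate}
\item[(D1)] Replacing $\lambda$ by $\lambda+1$ raises the degree by $2k-n$.
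\item[(D2)] Adding a leaf of label $a$ in state $\varepsilon$ raises the degree by $a(2\varepsilon-1)$. It also raises $n_\lambda$ by $a$.
\end{enumerate}

\subsection{Cutting an edge}

Let $e$ be an edge and let $Z'$ be obtained by deleting it. Attach a leaf $t$ at the new free outgoing leg, a leaf $s$ at the new free incoming leg, or both. This gives arc diagrams $Z^t$, $Z^s$ and $Z^{st}$. We put the twisting unit of $e$ on the edge at $s$, and $1$ on the edge at $t$. Let $B_j=\A_j(Z')$ and $B=B_k$. Let $A^{(j)}$ be the part of $A=\A_k(Z)$ with multiplicity $j$ on $e$, so that $A^{(0)}=B$. Put
\begin{gather*}
X=A^{(1)},\qquad \widehat X(I,J)=\A_{k+1}(Z^{st})(Is,Jt),\\
M_j(I,J)=\A_j(Z^t)(I,Jt),\qquad M'_j(I,J)=\A_j(Z^s)(Is,J).
\end{gather*}
Thus $M_j$ is a $B_j$-$B_{j-1}$-bimodule and $M'_j$ is a $B_{j-1}$-$B_j$-bimodule.

\begin{proposition}\label{prop:cut}
\begin{enumerate}
\item $M_k\Lt M'_k\simeq X$. If $e$ is not a loop, the composition $M_k\Lt M_k'\to\widehat X$ is a quasi-isomorphism.
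\item The composition $M'_{k+1}\Lt M_{k+1}\to\widehat X$ is a quasi-isomorphism.
\item For every $j$, multiplication from the $j$-th derived tensor power of $X$ to $A^{(j)}$ is a quasi-isomorphism. If $e$ is not a loop and $j\geq2$, both are acyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A diagram in $M_k$ factors uniquely: first move the strand ending at $t$, then move the others. Resolving a crossing of that strand raises its starting point. So $M_k(I,-)$ is a semifree right module, and the tensor product need not be derived. If $e$ is not a loop, the same factorization gives $M_k\otimes M'_k\cong\widehat X$.

In this case, cutting the strand $i$ that covers $e$ is a bijection $a\mapsto\hat a$ from the diagrams of $X$ to those of $\widehat X$. It matches crossings, resolutions and products. Lift it by $(a,\tilde\sigma)\mapsto(\hat a,[i,k+1]\tilde\sigma)$. By \eqref{eq:spin} this is an odd bimodule map. It anticommutes with $d$. For crossings not involving $i$ this is immediate. For a strand $j$ below or above $e$ it follows, respectively, from
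\[
[i,j][i,k+1]=-[j,k+1][i,j],\qquad [k+1,j][i,k+1]=-[i,k+1][i,j].
\]

If $e$ is a loop at $v$, then $M_k(I,-)=B_{k-1}(I\setminus v,-)$ and $M'_k(-,J)=B_{k-1}(-,J\setminus v)$. These are zero if $v\notin I$ or $v\notin J$, respectively. Their tensor product is $B_{k-1}(I\setminus v,J\setminus v)=X(I,J)$.

(2) Let $\mathcal T$ be the triangulated category of right $\A_{k+1}(Z^t)$-modules generated by the representable modules $F_J$ with $t\notin J$. For $L\in\mathcal T$, the composition
\[
L|_{\text{$t$ in state }0}\Lt M_{k+1}\longrightarrow L|_{\text{$t$ in state }1}
\]
is a quasi-isomorphism, because this holds for the generators.

Fix a $k$-tuple $I$ in $Z'$. For a non-loop edge $f$, let $L_f$ be the right module of diagrams starting at $I$ and at one extra position in the middle of $f$. Put $L_f=0$ for a free outgoing leg. Follow the turning path in $Z^{st}$ that begins at $s$. It never reaches $t$, since $Z$ has no closed turning path. So it ends at a free leg. We show by descending induction that $L_f\in\mathcal T$ for its non-loop edges. For the first edge this proves (2).

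Let $f=p^-$ enter $v=\{p,p'\}$, and first suppose that $f'=p'^+$ is not a loop. If $v\notin I$, precomposition with the second half of $f$ gives an exact sequence
\[
0\to L_{f'}\to F_{Iv}\to L_f\to0 .
\]
If $v\in I$, precompose with the second half of $f$ and the first half of $f'$ simultaneously. This gives a map $L_{f'}\to L_f$. Its kernel consists of the diagrams in which the strand from $v$ leaves along $f'$. Its cokernel consists of those in which that strand starts at $p$, possibly as a constant strand. Both are contractible by $(*)$.

Now suppose that $p'$ lies on a loop $x$, and put $f''=p^+$. If $v\notin I$, there is an exact sequence
\[
0\to L_{f''}\to F_{Iv}\xrightarrow{\,x\,}F_{Iv}\to L_f\to0 .
\]
If $v\in I$, precompose with $x$ together with the strand from the middle of $f$ to the middle of $f''$. The kernel and cokernel of the resulting map $L_{f''}\to L_f$ are again contractible by $(*)$. This completes the induction.

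(3) Let $e$ not be a loop, and let $j\geq2$. Filter $A^{(j)}$ by the starting points of the strands covering $e$; a resolution can only raise them. In each graded piece we may move these starting points to consecutive positions inside $e$ without changing the differential. So $A^{(j)}$ is acyclic by $(*)$.

By the factorization in (1), $M_k\otimes M_{k-1}$ is the complex of diagrams with strands ending at $t$ and at a further point above $t$. These diagrams have multiplicity two on an edge, so the complex is acyclic. By (1) and (2),
\[
X\Lt X\simeq M_k\Lt M'_k\Lt M_k\Lt M'_k\simeq M_k\Lt M_{k-1}\Lt M'_{k-1}\Lt M'_k\simeq0 .
\]

If $e=x$ is a loop at $v$, then (1) and (2) identify $(X\Lt X)(I,J)$ with $\widehat X(I\setminus v,J\setminus v)$, formed for $k-1$. In this complex the strand from $s$ runs straight to $t$, so it is a copy of $X(I,J)$, with $y$ corresponding to $y\otimes x$. Hence $X\Lt X\to A^{(2)}$ is a quasi-isomorphism. The general case follows, since $A^{(j)}=x^{j-1}X\cong X$.
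\end{proof}

By (3), $A$ is the derived tensor algebra of $X$ over $B$. So there is an exact triangle of $A$-bimodules
\begin{equation}\label{eq:tensor}
A\Lt_BX\Lt_BA\to A\Lt_BA\to A .
\end{equation}
By (1) and (2) we also have
\begin{equation}\label{eq:omega}
\Omega:=\cone\bigl((M_k\Lt M'_k)\oplus(M'_{k+1}\Lt M_{k+1})\to\widehat X\bigr)\simeq X[1].
\end{equation}
In a bar complex for $Z^{st}$, the three terms of $\Omega$ record whether the edge at $t$ is used before, after, or together with the edge at $s$.

\subsection{Cohomology of the algebra and of its bar complex}

An \emph{ascending word} at a vertex is a sequence $i,i+1,\dots$ of distinct legs. A \emph{descending word} is a sequence $i,i-1,\dots$ of distinct legs. A word \emph{starts in state} $0$ if its first letter is even, and in state $1$ if it is odd. The empty word starts in either state. Let $\iota(w)$ be the number of points $p$ for which $p^+$ precedes $p^-$ in $w$.

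Call $(I,m)$ ascending if $m\in\{0,1\}^{Q_1}$ and, at every vertex $v$, the legs with $m=1$ form an ascending word $w_v$ starting in the state of $v$ in $I$. Define descending pairs likewise. Over $\mathbb F_2$ and without circles, part (1) below is known \cite{LOT2,Ma}, and part (2) reflects the Koszul duality of \cite{LOT3}.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item Suppose that $m$ vanishes on loops. The cohomology of $A(I,m)$ is $R$ if $(I,m)$ is ascending, and zero otherwise. Its generator has $\deg=\sum_v\iota(w_v)$.
\item The cohomology of $\Br(I,m)$ is $R$ if $(I,m)$ is descending, and zero otherwise. For its generator, the bar length minus $\deg$ equals $\sum_em(e)-\sum_v\iota(w_v)$.
\item Suppose that prefixing a leaf edge $f$ to the words at its endpoints turns an ascending pair into an ascending pair. Then left multiplication by $f$ is an isomorphism of the groups in (1). For descending pairs, deleting a first bar entry $f$ is an isomorphism of the groups in (2). The same holds for suffixes.
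\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be an edge that is not a leaf edge. If $m(e)=0$, delete it. If $m(e)\geq2$, the groups vanish by Proposition~\ref{prop:cut}(3) and \eqref{eq:tensor}. If $m(e)=1$, replace $Z$ by $Z^{st}$, using $X\cong\widehat X$ for (1) and \eqref{eq:omega} for (2). These identifications preserve $\deg$, and the second raises both the bar length and $\sum m(e)$ by one. They come from maps of $B$-bimodules, so they respect the operations in (3). We are thus reduced to a disjoint union of \emph{stars}, each consisting of one vertex and at most four leaves.

A twisting can be removed from a tree component by conjugating with the units attached to paths from a root. The algebra of a disjoint union with a tree is then a product of super tensor products. So it suffices to treat one star.

For a star, the diagrams of an ascending pair with at most three legs, or with four legs and state $0$, form a basis with one element. For state $1$ and legs $\{p^-,p^+\}$ there are two diagrams. One is the strand $h_p$ crossing the constant strand, and the other is $p^+p^-=\pm dh_p$. For state $1$ and all four legs there are three diagrams. The one with two crossings has a signed sum of the other two as its differential, and those two are the products along the two ascending words. There are no other diagrams. This proves (1) and the first half of (3).

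Pass to a multigraded minimal $A_\infty$-model. For a descending triple, one product of adjacent letters is zero and the other is $\pm dh_p$. Multiplying $h_p$ by the remaining letter gives the diagram of the ascending triple. Therefore
\begin{equation}\label{eq:m3}
m_3(i+2,i+1,i)=\pm(i,i+1,i+2).
\end{equation}
Incoming and outgoing legs alternate in a bar word, and they are distinct. So a bar word is either a descending word split into single letters, or an ascending word split into blocks.

The splittings of one ascending word of length at least two form the augmented chain complex of a simplex, which is acyclic. This proves (2) for at most three legs. For four legs and a given state there are two ascending words, whose complexes share the unsplit term. Their union has cohomology $R$, generated by a signed sum of one two-block term from each. By \eqref{eq:m3}, each of the two descending words maps to such a generator. Hence the total cohomology is $R$. In every case, the coefficient of a descending word identifies the cohomology with $R$. This gives the degree formula and the second half of (3).
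\end{proof}

In particular, $\Br(I,m)$ is contractible for all but finitely many $m$. It follows that $\HH^*(A)$ is the direct sum of its weight spaces, and that each $C_\alpha$ is equivalent to a finite free complex, compatibly with base change.

\section{Hochschild cohomology of the symmetric power dg algebras}

\subsection{Exact triangles}

Let $e$ be a non-loop edge with $\alpha(e)=0$. Taking parts of weight $\alpha$ and extensions of bimodules, put
\[
H_j=\HH_\alpha(Z',j),\qquad P_j=\Ext_\alpha(M_j,M_j),\qquad K=\Ext_\alpha(X,X).
\]
Define $P^s_j$ like $P_j$, with $Z^s$ in place of $Z'$.

\begin{lemma}\label{lem:triangles}
There are exact triangles
\begin{gather}
\HH_\alpha(Z,k)\to H_k\xrightarrow{\,l-r\,}K,\label{eq:T1}\\
\HH_\alpha(Z^t,j)\to H_j\oplus H_{j-1}\to P_j,\label{eq:T2}\\
P^s_{k+1}\to P_{k+1}\oplus P_k\to K.\label{eq:T3}
\end{gather}
The first maps in \eqref{eq:T2} and \eqref{eq:T3} restrict $t$, respectively $s$, to the states $0$ and $1$. The components of the second maps are, up to sign, the weight $\alpha$ parts of unital ring maps. The map $l$ is the composite $H_k\to P_k\to K$, and $r$ is the composite $H_k\to P_{k+1}\to K$. The triangles commute with fixing the state of any other leaf.
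\end{lemma}

\begin{proof}
Since $A^{(j)}$ is acyclic for $j\geq2$, the cochains that vanish on words in $B$ compute $\RHom(X,X)[-1]$. The connecting map is the difference of the left and right actions on $X$. This is \eqref{eq:T1}. The triangle \eqref{eq:T2} is the special case of a leaf edge. It holds equally for $Z^s$, with $M'$ in place of $M$.

Compute $P^s_{k+1}$ by the bar resolution. The words that do not use the edge at $s$ give a quotient complex computing $P_{k+1}\oplus P_k$. The other words give the subcomplex $\RHom(\Omega,\widehat X)$, which computes $K[-1]$ by \eqref{eq:omega}. The connecting maps tensor an endomorphism of $M_{k+1}$ or $M_k$ with $M'_{k+1}$ or $M'_k$. The descriptions of $l$ and $r$ follow from Proposition~\ref{prop:cut}(1),(2). All these constructions commute with restriction.
\end{proof}

\subsection{The additive structure}\label{ss:additive}

\subsubsection{Case: trees}

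For higher Auslander algebras over a field, the next result is the theorem of \cite{SSW}.

\begin{lemma}\label{lem:tree}
If $Q$ is a tree with $n$ vertices and $0\leq k\leq n$, then $\HH^*(\A_k(Z))=R\cdot1$.
\end{lemma}

\begin{proof}
First let $Z$ be a star, and use the filtration \eqref{eq:filtration} for the minimal model. By Lemma~\ref{lem:local}, the first page has a basis of pairs $(I,m)$ that are both ascending and descending. They have $0$, $1$, $3$ or $4$ legs, and degree $0$, $1$, $2$ or $3$, respectively. The first two terms form the cochain complex of the graph whose vertices are the tuples $I$ and whose edges are single moves. This graph is a tree, and there are no other terms, except in two cases.

For three leaves and $k=2$, the graph is a hexagon and there is one generator of degree $2$. For four leaves and $k=2,3$, the graph is the subdivided $1$-skeleton of a tetrahedron. There is then one generator of degree $2$ for each of its four hexagons, and one of degree $3$.

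Each hexagon consists of an ascending triple and the reversed descending triple. Extend a $1$-cochain additively along ascending words. By \eqref{eq:m3}, its differential on the descending triple is, up to sign, its sum around the hexagon. So the map from degree $1$ to degree $2$ is the cellular coboundary of a disk or of a sphere. In the second case its cokernel is $R$, and this maps onto the term of degree $3$ by Lemma~\ref{lem:local}(3). The lemma follows for stars.

Next let $Z$ be any diagram with $Z\setminus e=Z_1\sqcup Z_2$, where $Z_2$ is a tree with $p$ vertices. Suppose that the lemma holds for $Z_2$, with and without a leaf in place of $e$. By \eqref{eq:T2}, the group $P_j$ for $Z_2$ is $R$ if $1\leq j\leq p$, and zero otherwise. The algebra $B$ and the bimodule $X$ decompose into tensor products over the two parts, and the bar resolutions for $Z_2$ are finite. By the K\"unneth formula, \eqref{eq:T1} becomes
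\begin{equation}\label{eq:hang}
\HH_\alpha(Z,k)\to\bigoplus_{j=0}^pH_{k-j}\to\bigoplus_{j=1}^pP_{k-j+1}.
\end{equation}
Here $H$ and $P$ refer to $Z_1$, and the components of the second map are those of \eqref{eq:T2}, up to sign.

If $Z$ is a tree but not a star, choose $e$ so that both parts have at least two vertices. By induction on $n$, the lemma holds for both parts, with and without the extra leaf. Then the second map in \eqref{eq:hang} is the coboundary of a path. It is surjective, with kernel $R\cdot1$.
\end{proof}

\subsubsection{Case: weight zero}

\begin{proposition}\label{prop:zero}
Let $Z$ be connected, without loops and with $n$ vertices. For $0\leq k\leq n$ and $\kappa=\min(k,n-k)$, there is an isomorphism of graded $\E$-modules
\[
\HH_0(Z,k)\cong\E_\kappa\oplus\E^{>n-\kappa}[1]
\]
that preserves $1$.
\end{proposition}

\begin{proof}
Let $b$ be the first Betti number of $Q$.

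\emph{Step 1: $n\geq2b-1$.} We claim that $\E\to\HH_0(Z,k)$ induces an isomorphism from $\E_\kappa$. We use induction on $b$, starting from Lemma~\ref{lem:tree}. Choose a nonseparating edge $e$, and let $\E'$ be the exterior algebra for $Z'$. It lives in degrees $i$ with $2i<n$. By induction, the first map in \eqref{eq:T2} is the natural map
\[
\E'_{\min(j,n+1-j)}\to\E'_{\min(j,n-j)}\oplus\E'_{\min(j-1,n+1-j)}.
\]
It could have a kernel only in degree $i=j=n+1-j$, which is excluded. So $P_j=\E'_{\min(j-1,n-j)}$, generated by the identity. Similarly $P^s_{k+1}=\E'_\kappa$. The same argument applied to \eqref{eq:T3} gives $K=\E'_{\kappa-1}$; here the excluded degree is $i=k=n-k$.

The restriction $\HH_0(Z,k)\to H_k=\E'_\kappa$ is surjective, since classes in $H^1$ extend. By \eqref{eq:T1}, its kernel is the ideal $K[-1]$. The generator $\operatorname{id}_X$ corresponds to the derivation $\theta_e\colon a\mapsto m(a)(e)\,a$. Hence
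$\HH_0(Z,k)=\E'_\kappa\oplus\theta_e\E'_{\kappa-1}=\E_\kappa$.

\emph{Step 2: a recursion.} Attach $\ell$ leaves successively at the lower end of one interval, obtaining $Z_\ell$. For $k,h\geq0$ with $k+h=n+\ell$, put $C_{k,h}=C_0(Z_\ell,k)$. Let $\rho_\varepsilon$ restrict the last leaf to the state $\varepsilon$. We claim that there is an exact triangle in $D(\E)$
\begin{equation}\label{eq:rec}
C_{k+1,h+1}\xrightarrow{(\rho_0,\rho_1)}C_{k+1,h}\oplus C_{k,h+1}\xrightarrow{(\rho_1,-\rho_0)}C_{k,h}.
\end{equation}

Let $s_2\to s_1$ be the last edge added to $Z_{\ell+2}$. In $\A_{k+1}(Z_{\ell+2})$, let $U$ and $V$ be the full subcategories on which $s_2$ has state $0$ and $1$. Let $Y$ be the full subcategory on which exactly one of $s_1,s_2$ has state $1$.

Consider the bimodule of morphisms from $I\in V$ to $U$. If $s_1\in I$, it is contractible by $(*)$. Otherwise it is represented by an object of $U\cap Y$. There are no morphisms in $V$ from objects of the second kind to objects of the first. Hence the derived endomorphisms of this bimodule are unchanged by restriction to $V\cap Y$ and $U\cap Y$. Comparing the triangles \eqref{eq:T2} for the whole category and for $Y$, we obtain a quasi-isomorphism
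\[
C_{k+1,h+1}\to C_0(U)\times_{C_0(U\cap Y)}C_0(Y)\times_{C_0(V\cap Y)}C_0(V).
\]
All the restrictions in this fibre product are surjective. Moreover, $Y$ is the tensor product of $\A_k(Z_\ell)$ with the category $\bullet\to\bullet$. Pullback gives a quasi-isomorphism $C_{k,h}\to C_0(Y)$, which is a section of both restrictions. So the fibre product is equivalent to $C_0(U)\times_{C_{k,h}}C_0(V)$. All these maps respect the action of group cochains, and \eqref{eq:rec} follows.

\emph{Step 3: solving the recursion.} Put $\Gamma_{k,h}=\cone(\E^{>k}\oplus\E^{>h}\to\E)$. With the natural inclusions, these modules satisfy \eqref{eq:rec}, and
\[
\Gamma_{k,h}\simeq\E_{\min(k,h)}\oplus\E^{>\max(k,h)}[1].
\]
Suppose that we have unit-preserving isomorphisms $\Gamma_{k,h}\to C_{k,h}$ for two consecutive values of $k+h$, commuting with $\rho_0$ and $\rho_1$. Completing morphisms of triangles gives compatible isomorphisms for the next smaller value. So it suffices to construct them for two consecutive values that are at least $2b$. There $\Gamma_{k,h}\simeq\E_{\min(k,h)}$, and Step~1 applies.

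The Koszul resolution of $R$ over $\E$ has all its generators in total degree zero. Hence $\Hom_{D(\E)}(F,C)=0$ if $F$ is a finite iterated extension of modules $R[-d]$ with $H^d(C)=0$. Consequently, if $H^{>j}(C)=0$, a map $\E\to C$ factors through $\E_j$, and it factors uniquely through $\E_{j+1}$.

The maps $\rho_0,\rho_1$ between the two levels form a path. Along each subpath on which $\min(k,h)$ is constant, they are isomorphisms. Choose a factorization of the unit at one vertex of this subpath and transport it to the others. Where $\min(k,h)$ drops by one, compatibility follows from the uniqueness statement. The resulting maps are isomorphisms by Step~1.
\end{proof}

\subsubsection{Case: nonzero weight}

\begin{proposition}\label{prop:nonzero}
Let $\alpha$ be nonzero on each component of $Q$ and equal to $-1$ on each loop. Then $\HH_\alpha(Z,k)=0$ unless $\alpha=\alpha_\lambda$ for a labelling with values in $\{0,1\}$. Such a labelling is unique. If it exists, then:
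\begin{enumerate}
\item $\HH_\alpha(Z,k)$ is free of rank $\binom{-\chi(Q)}{k-n_\lambda}$ and lies in $\lambda$-degree $k$;
\item for a leaf of label $a$, restriction to the state $a$ is an isomorphism.
\end{enumerate}
\end{proposition}

By (1) and (D2), restriction to the state $1-a$ is then zero.

\begin{proof}
Two labellings with the same weight differ by a constant on each component, which gives uniqueness. We use induction on the number of edges with $\alpha=0$ that are not leaf edges.

\emph{Step 1: there is no such edge.} Then $\alpha$ is nonzero at every vertex that is not a leaf. By Lemma~\ref{lem:local}, the first page of \eqref{eq:filtration} has a basis of descending pairs $(I,m)$ for which $(I,m+\alpha)$ is ascending. If this page is nonzero, then $\alpha$ has values in $\{0,\pm1\}$, and $m$ is the negative part of $\alpha$ plus a set of leaf edges.

The equation $\alpha_0+\alpha_2=\alpha_1+\alpha_3$ has $18$ nonzero solutions in $\{0,\pm1\}$. Four of them have $\alpha_i=\alpha_{i+1}=1$ and $\alpha_{i+2}=\alpha_{i+3}=-1$. They do not contribute, since the words $(i,i+1)$ and $(i+3,i+2)$ start in different states. The other $14$ arise through \eqref{eq:alpha} from the nonconstant $\{0,1\}$-labellings of the four corners. Up to exchanging the two points, they are listed below. The words $w^\pm$ and the initial state $\varepsilon$ are given for the case in which no leaf edge is used.
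\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|cc|c|cc}
\hline
$\lambda_{01}\lambda_{12}\lambda_{23}\lambda_{30}$&$(\alpha_0,\dots,\alpha_3)$&asc.\ $w^+$&desc.\ $w^-$&$\varepsilon$&prefix&suffix\\
\hline
$1000$&$(1,1,0,0)$&$01$&$\emptyset$&$0$&$3$&$2$\\
$0100$&$(0,-1,-1,0)$&$\emptyset$&$21$&$0$&$3$&$0$\\
$1100$&$(1,0,-1,0)$&$0$&$2$&$0$&$3$&$1$\\
$1001$&$(0,1,0,-1)$&$1$&$3$&$1$&$0$&$2$\\
$0111$&$(-1,-1,0,0)$&$\emptyset$&$10$&$1$&$2$&$3$\\
$1011$&$(0,1,1,0)$&$12$&$\emptyset$&$1$&$0$&$3$\\
$1010$&$(1,1,1,1)$&all legs&$\emptyset$&$0$ or $1$&&\\
$0101$&$(-1,-1,-1,-1)$&$\emptyset$&all legs&$0$ or $1$&&\\
\hline
\end{tabular}
\end{center}
On an edge with $\alpha=\pm1$, both labels are determined by $\alpha$. So the local labellings fit together, and they extend over the leaves. This proves the vanishing statement.

In the first six rows, each subset of the two legs with $\alpha=0$ allows exactly one initial state. Its words are obtained by adding these legs to both $w^+$ and $w^-$, as indicated in the last two columns. A leg is a prefix exactly when it is incoming with label $1$ or outgoing with label $0$.

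Take a leaf of label $a$, and filter the kernel of restriction to the state $a$ by the input multiplicities on the other edges. Its generators either use the leaf edge or keep the leaf in state $1-a$. The Hochschild differential maps the second kind to the first by prefixing or suffixing that edge, in accordance with the rule just stated. By Lemma~\ref{lem:local}(3), this is an isomorphism on the first page. The kernel is therefore acyclic, which proves (2).

By (2) and (D2), we may delete all leaves in proving (1). Then only one $m$ occurs, and the first page is the cohomology. In the first six rows, $\varepsilon$ is the number of free incoming legs of label $1$. So these vertices contribute $n_\lambda$ elements to $I$. The remaining vertices have valence four. There are $-\chi(Q)$ of them, and their states are arbitrary. This gives the rank.

By Lemma~\ref{lem:local} and the definition of $g_\lambda$, the $\lambda$-degree is the sum over all vertices of
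\[
m_0+m_2-\iota(w^-)+\iota(w^+)-(\alpha_1-\alpha_0)m_0-(\alpha_3-\alpha_2)m_2+\varepsilon\Pi-\tfrac12(\Pi-\Delta^2).
\]
In each row this equals $\varepsilon$. For the last two rows, use $\iota(w^+)=\varepsilon$ and $\iota(w^-)=1+\varepsilon$, respectively. So the degree is $k$.

\emph{Step 2: there is such an edge $e$, and $\alpha$ is nonzero on each component of $Z'=Z\setminus e$.} The induction hypothesis applies to $Z'$, $Z^s$, $Z^t$ and $Z^{st}$. If $Z'$ has no $\{0,1\}$-labelling of weight $\alpha$, then neither has $Z$, and all terms in Lemma~\ref{lem:triangles} vanish. Otherwise let $a$ and $a'$ be the labels of $t$ and $s$. The labelling descends to $Z$ exactly when $a=a'$.

By (2) and \eqref{eq:T2}, the map $H_{j-1+a}\to P_j$ is an isomorphism, and $H_{j-a}\to P_j$ is zero. The same holds with $s$ attached, so $P^s_{k+1}\cong\HH_\alpha(Z^s,k+a)$, compatibly with restriction. By (2) and \eqref{eq:T3}, the map $P_{k+a'}\to K$ is then an isomorphism, and $P_{k+1-a'}\to K$ is zero. Thus $l$ is an isomorphism for $(a,a')=(1,0)$ and is zero otherwise. Likewise $r$ is an isomorphism for $(a,a')=(0,1)$ and is zero otherwise.

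If $a\neq a'$, then \eqref{eq:T1} gives $\HH_\alpha(Z,k)=0$. If $a=a'$, it gives an exact sequence
\[
0\to K[-1]\to\HH_\alpha(Z,k)\to H_k\to0,\qquad K\cong H_{k-1+2a}.
\]
Since $\chi(Q')=\chi(Q)+1$ and $n_\lambda(Z')=n_\lambda(Z)+a$, Pascal's rule gives the rank.

If $a=0$, then $K$ has degree $k-1$. If $a=1$, the classes of $H_{k+1}$ act in the middle of $M'_{k+1}\Lt M_{k+1}$, where both leaves have state $0$. By (D2), their degree in $Z^{st}$ is $k+1-2$. At the source of $\widehat X$, the two corrections from (D2) cancel. So $K$ again has degree $k-1$, which proves (1). Part (2) follows by applying the five lemma to \eqref{eq:T2}, \eqref{eq:T3} and \eqref{eq:T1} in turn.

\emph{Step 3: the remaining case.} Now $Z\setminus e=Z_1\sqcup Z_2$, where $Z_2$ is connected and $\alpha$ vanishes on it. It is a tree, since an edge on a cycle of $Z_2$ would fall under Step~2. The induction hypothesis applies to $Z_1$, with and without a leaf in place of $e$. If there is no labelling, all terms in \eqref{eq:hang} vanish. Otherwise $Z_2$ has a constant label $a$.

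As in Step~2, the map $H_{j-1+a}\to P_j$ is an isomorphism. So \eqref{eq:hang} shows that restricting all vertices of $Z_2$ to the state $a$ is an isomorphism. Together with (D2), this gives (1). The same argument applies after deleting a leaf of $Z$. Comparing the two restrictions, and using (2) for $Z_1$ if the leaf lies there, gives (2).
\end{proof}

\subsubsection{Case: boundary components without stops}

Let $x$ be a loop at $v$, and let $Z'=Z\setminus x$. Let $Z/v$ be obtained by erasing both points of $v$ and discarding components without points. Both operations cap off the corresponding boundary component $\partial_i$. The first also adds a stop to the component containing the inner corners of $v$. The empty diagram represents a disk with one stop.

\begin{lemma}\label{lem:loop}
If $j=\alpha(x)\geq0$, there is an exact sequence
\[
0\to\HH_\alpha(Z/v,k-1)\to\HH_\alpha(Z,k)\to
\begin{cases}\HH_\alpha(Z',k)&(j=0)\\ \HH_\alpha(Z/v,k-1)&(j\geq1)\end{cases}\to0 .
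\]
If $\alpha=\alpha_\lambda$, degrees in the first term are raised by $\lambda_i+1$. Degrees in the last term are unchanged for $j=0$ and are raised by $\lambda_i$ for $j\geq1$.
\end{lemma}

\begin{proof}
The algebra $D=\A_{k-1}(Z/v)$ is the quotient of $B$ by the tuples without $v$ and the diagrams in which the strand at $v$ moves. For $p\geq1$ we have $A^{(p)}=x^pD$. Proposition~\ref{prop:cut}(3) gives $D\Lt_BD\simeq D$. Hence the map $\RHom_{B^e}(D,D)\to\RHom_{B^e}(B,D)$ is an isomorphism, and both complexes compute $\HH^*(D)$. By \eqref{eq:tensor} there is a triangle
\[
C_\alpha(Z,k)\to\RHom_{B^e}(B,A^{(j)})_\alpha\to\RHom_{B^e}(X,A^{(j+1)})_\alpha .
\]
Its second map is the difference of left and right multiplication. Since $x$ is central, this difference vanishes after precomposition with $B\to X$, $1\mapsto x$. It is therefore zero on cohomology.

If the inner label of $v$ is $a$, then $\lambda_i=a+j$. The element $x^j$ has $\deg=j$, and $v$ contributes $-a$ to $g_\lambda(I)$ when $v\in I$. This gives the degrees.
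\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use induction on the number of loops. If $\alpha(x)\leq-2$ on some loop, the cohomology vanishes by Lemma~\ref{lem:local}(2), and $\alpha$ is not of the form $\alpha_\lambda$ with $\lambda\in\mathcal L$. If $\alpha=-1$ on all loops, including the case of no loops, the assertion is Proposition~\ref{prop:zero} or Proposition~\ref{prop:nonzero}.

Otherwise apply Lemma~\ref{lem:loop}. Since $\lambda_i=a+j\geq a$, the weight comes from $\mathcal L$ on $Z$ if and only if it does on $Z'$, and likewise on $Z/v$. The outer terms are free by induction, so the middle term is free. The Poincar\'e polynomials $F$ satisfy
\[
F(Z,k)=q^{\lambda_i+1}F(Z/v,k-1)+
\begin{cases}F(Z',k)&(j=0),\\ q^{\lambda_i}F(Z/v,k-1)&(j\geq1).\end{cases}
\]
Both operations raise $\chi$ by one, and $b$ and $n-k$ are the same in all terms. Moreover, $n_\lambda(Z/v)=n_\lambda$ and $n_\lambda(Z')=n_\lambda+a$. The stated polynomials satisfy this recursion. For $\lambda_i>0$ it produces a factor $1+q$, and for $\lambda_i=0$ it is Pascal's rule.
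\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:annulus}]
Weight zero contributes $1+q$. The weights $\pm(\beta-e_1-\dots-e_{n_1})$ contribute one class each, for $k=n_1$ and for $k=n_2$, respectively. By Proposition~\ref{prop:nonzero}(2), we may find their degrees after deleting the vertices above $n_1+1$.

By the table, the first class has source $\{1,\dots,n_1\}$ and the degree of $[e_{n_1}|\cdots|e_1]\mapsto\beta$. Here $|\beta|=m+n_1-1$, so the degree is $m+2n_1-1$. The second class has source $\{1\}$ and the degree of $[\beta]\mapsto e_1\cdots e_{n_1}$, which is $1-m$.
\end{proof}

\subsection{Cup product and Gerstenhaber bracket}\label{ss:products}

From now on all $n_i\geq1$, and we put $h=n-k$. Note that $b-1=n-N$. By Theorem~\ref{thm:A} and (D1), a nonzero class of $\lambda$-degree $d$ satisfies one of the following conditions, where $c=\min_i\lambda_i$ and $d_0=d-c(k-h)$:
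\begin{equation}\label{eq:support}
\begin{aligned}
&\lambda=1_T+c\text{ with $T$ nonempty and proper, and } d_0=k;\\
&\lambda=c\text{ is constant, and } 0\leq d_0\leq\kappa\ \text{ or }\ n-\kappa\leq d_0\leq n-N.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The table and the $\E$-module structure in weight zero are given by Propositions~\ref{prop:zero} and~\ref{prop:nonzero}. Write $\mathsf J=\E^{>n-\kappa}[1]$. By \eqref{eq:support}, classes of weight zero and positive degree annihilate each $V_S$. The product $\mathsf J\cdot\mathsf J$ lies in degrees at least $n$, so it vanishes.

A product in $V_S\cdot V_{S'}$ has $\lambda=1_S+1_{S'}$ and $d=2k$. The first case of \eqref{eq:support} would require $k=0$ if $c=0$, and $h=0$ if $c=1$. In the second case $d_0=n$, which is too large. This proves (1).

Brackets with $\E_\kappa$ follow from \eqref{eq:euler}, the Poisson rule and (1). A bracket in $[V_S,V_{S'}]$ has $d=2k-1$. Suppose that it is nonzero.
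\begin{itemize}
\item If $c=0$, then $k=1$ and $T=S\sqcup S'$ carries at least two stops. So $V_T=0$, a contradiction.
\item If $c=1$ and $\lambda$ is not constant, then $h=1$ and the complement of $T=S\cap S'$ carries at least two stops. Again $V_T=0$, since its rank equals $\binom{b-1}{h-\sum_{i\notin T}n_i}$.
\item If $\lambda$ is constant, then $d_0=n-1$. Since $N\geq2$, we get $n-1\leq\kappa$, so $n=2$ and $k=1$. The surface is then an annulus with two stops, and $\A_k$ is the Kronecker algebra.
\end{itemize}

A nonzero bracket $[\mathsf J,V_S]$ requires a class of degree $1$ in $\mathsf J$. This forces $n=2$ and $N=1$, and then there is no $V_S$. Finally, $[\mathsf J,\mathsf J]$ lies in degrees at least $2(n-\kappa)-1\geq n-1$. If it is nonzero, then $N=1$, $k=n/2=g$, and both arguments have degree $g$. This proves (2).
\end{proof}

\subsection{Deformations of the symmetric power dg algebras}\label{ss:def}

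\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose a basis $\theta_1,\dots,\theta_b$ of $H^1(\Sigma;\Z)$. Over $R'=R[[z_{ij}:i<j]]$, multiply the product of diagrams $a,a'$ by
\[
\prod_{i<j}(1+z_{ij})^{\theta_i([a])\theta_j([a'])}.
\]
This gives a deformation $\A'$ with first-order classes $\pm\theta_i\theta_j$. It is itself a twisted strands algebra over $R'$, so Theorem~\ref{thm:A} applies to it. Its Hochschild cohomology is free and therefore reduces onto that of $\A_k$.

Lift a basis of the even parts of the $V_S$ to cocycles $y_a$ for $\A'$, with labelling $1_{S_a}$ and degree $k$. We solve the Maurer--Cartan equation $d\mu+\mu\circ\mu=0$ order by order, where $\mu=\sum_{\nu\neq0} w^\nu\mu_\nu$ has linear term $\sum w_ay_a$. We require $\mu_\nu$ to have labelling $\lambda=\sum\nu_a1_{S_a}$ and degree $2+p(k-2)$, where $p=\sum\nu_a$.

For $p\geq2$, the obstruction to finding $\mu_\nu$ is a cohomology class of $\lambda$-degree $3+p(k-2)$. Since every $S_a$ is proper, $c=\min\lambda$ satisfies $0\leq c\leq p-1$. The first case of \eqref{eq:support} would give
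\[
(p-1-c)(k-2)+c(h-2)=-1,
\]
which is impossible for $k,h\geq2$. In the second case $c\geq1$, and
\[
d_0=(p-c)(k-2)+c(h-2)+3\geq n-1 .
\]
This exceeds both $\kappa$ and $n-N$, because $n\geq4$ and $N\geq2$. So every obstruction vanishes.

If $g=0$, then $b\leq N-1$, so $n\geq2b$ and $\mathsf J=0$. In any $\Z$-grading with homogeneous diagrams, $\E^i$ has degree $i$. Thus $\HH^2$ is the sum of $\E^2$ and the degree two parts of the $V_S$. Carrying out the construction homogeneously for these classes proves the last assertion.
\end{proof}

\end{document}
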